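\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Num}{\operatorname{Num}}

\begin{document}

\title[Unknotting numbers of diagrams of linear size]{Every possible unknotting number is realized by a diagram of linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $L$ be a nontrivial knot or link with unlinking number $u(L)$ and crossing number $c(L)$. We prove that every integer $n\geq u(L)$ is the unlinking number of some diagram of $L$. This answers a question of Taniyama. The diagram can be chosen with at most $82\,c(L)\,n+A$ crossings, where $A$ depends only on $L$. Since at least $2n$ crossings are needed, this order of growth in $n$ is optimal.
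\end{abstract}

\maketitle

\section{Introduction}

All links, surfaces and isotopies below are piecewise linear. Links lie in ${\mathbb S}^3$, their diagrams lie on ${\mathbb S}^2$, and a knot is a link with one component. The {\it unlinking number} $u(D)$ of a diagram $D$ is the least number of crossings of $D$ that must be changed to obtain a diagram of a trivial link. For knots it is also called the {\it unknotting number}. We write $c(D)$ for the number of crossings of $D$. The minima of $u(D)$ and of $c(D)$ over the diagrams of a link $L$ are denoted by $u(L)$ and $c(L)$. We are interested in the whole set
\[
{\mathcal U}(L)=\{u(D)\mid D\mbox{ is a diagram of }L\},
\]
and in the number of crossings needed to realize each of its elements.

Nakanishi \cite{Nakanishi1} and Bleiler \cite{Bleiler} found that $u(D)$ can exceed $u(L)$ even when $c(D)=c(L)$. Nakanishi \cite{Nakanishi2} later proved that every nontrivial knot has a diagram with $u(D)\geq2$. Taniyama extended this as follows.

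\begin{theorem}[{\cite[Theorem 1.2 and Corollary 2.3]{Taniyama}}]\label{old}
If $L$ is a nontrivial link, then $u(L)+2m\in{\mathcal U}(L)$ for every integer $m\geq0$. In particular ${\mathcal U}(L)$ is infinite.
\end{theorem}

He raised two problems about this theorem. The first is whether ${\mathcal U}(L)$ contains every integer $n\geq u(L)$ \cite[Question 2.4]{Taniyama}. He confirmed this when $L$ has an alternating diagram of unlinking number one \cite[Proposition 2.5]{Taniyama}. The second is to find smaller diagrams \cite[Remark 2.6 (3)]{Taniyama}. Each step of his construction raises $u(D)$ by two and at least doubles $c(D)$, so the size of his diagrams is at least exponential in $m$. We know of no later progress on either problem. Our main theorem deals with both.

\begin{theorem}\label{main}
For every nontrivial link $L$ there is a constant $A$ with the following property. For each integer $n\geq u(L)$, some diagram $D$ of $L$ satisfies
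\[
u(D)=n\qquad\mbox{and}\qquad c(D)\leq 82\,c(L)\,n+A.
\]
\end{theorem}

No value below $u(L)$ can occur. Moreover, changing complementary sets of crossings gives mirror images, so every diagram satisfies
\begin{equation}\label{half}
c(D)\geq 2u(D).
\end{equation}
Thus Theorem \ref{main} is best possible both in the range of $n$ and in the order of growth of $c(D)$ with $n$. Its proof does not use Theorem \ref{old}.

The linear bound comes from the next proposition, in which extra components are allowed.

\begin{proposition}\label{prop}
Let $L$ be a nontrivial link that has a diagram with $k$ crossings. Then the split union of $L$ and a trivial link of $2k$ components has diagrams $E_1,E_2,\dots$ such that $c(E_N)-32(2k-1)N$ is independent of $N$, and $u(E_N)>N$ for all sufficiently large $N$.
\end{proposition}

The extra components tie the $k$ given crossings to one another. An unlinking of $E_N$ by at most $N$ changes would have to change all of these crossings or none of them, and both choices leave a nontrivial sublink. To obtain Theorem \ref{main} we attach the extra components to $L$ by bands, and we add fingers that bring the unlinking number down to $u(L)$. We then insert copies of a tangle with seven crossings into the bands and fingers. Each copy raises the unlinking number by at most one, and enough copies make it large again. Hence no value is skipped.

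Section 2 contains the proof of Proposition \ref{prop}. Section 3 contains the proof of Theorem \ref{main}, followed by a corollary and a question.

\section{Proof of Proposition \ref{prop}}

A {\it box of value $t\in{\mathbb Z}$} consists of two parallel strands with $t$ right-handed full twists, drawn with $2|t|$ crossings. To {\it cut} a box, or a pair of parallel strands, is to replace it by two caps, one joining the two strands at each end. If one strand of a box is deleted, then the other becomes a straight strand, and we say that the box disappears.

For $m\geq2$ an {\it $m$-block} is the following diagram in a square. See Figure 2.1 (a). Draw $m$ horizontal and $m$ vertical strands that meet in a grid of $m^2$ crossings. For $j=1,\dots,m-1$ put two boxes on the $j$th and $(j+1)$st horizontal strands, one to the left of the grid and one to the right. The boxes lie further from the grid as $j$ increases. Put boxes on the vertical strands in the same way, above and below the grid. Two boxes on the same pair of strands are {\it partners}. For a horizontal strand $h$ and a vertical strand $v$ we set $\langle h,v\rangle=1$ if $h$ passes over $v$, and $\langle h,v\rangle=-1$ otherwise.

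Suppose that $\langle h,v\rangle=1$ for all $h$ and $v$, and that partners have opposite values. Then partners can be slid across the grid and cancelled, starting with the innermost ones. So in this case all boxes can be removed by an isotopy inside the block.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=0.5,thick]
\foreach \x in {-0.7,0,0.7}{\draw (\x,-4)--(\x,4);}
\foreach \y in {-0.7,0,0.7}{
 \draw[white,line width=4pt] (-1,\y)--(1,\y);
 \draw (-4,\y)--(4,\y);}
\foreach \e in {-1,1}{
 \draw[fill=white] (1.4*\e,-0.2) rectangle (2.2*\e,0.9);
 \draw[fill=white] (2.7*\e,-0.9) rectangle (3.5*\e,0.2);
 \draw[fill=white] (-0.9,1.4*\e) rectangle (0.2,2.2*\e);
 \draw[fill=white] (-0.2,2.7*\e) rectangle (0.9,3.5*\e);}
\node at (0,-4.9) {(a) a $3$-block};
\begin{scope}[xshift=11cm]
\draw (-0.6,-4)--(-0.6,4);
\draw[white,line width=5pt] (-1,0)--(0,0);
\draw (-3,0)--(3,0);
\draw[white,line width=5pt] (0.6,-1)--(0.6,1);
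\draw (0.6,-4)--(0.6,4);
\draw[fill=white] (-1,1.4) rectangle (1,2.6);
\draw[fill=white] (-1,-1.4) rectangle (1,-2.6);
\node at (0,2) {$s$};
\node at (0,-2) {$t$};
\node at (-2.6,0.5) {$x$};
\node at (-1.2,3.5) {$y$};
\node at (1.3,3.6) {$y'$};
\node at (0,-4.9) {(b)};
\end{scope}
\end{tikzpicture}
\end{center}
\centerline{Figure 2.1}
\end{figure}

We use the following standard properties of the Conway polynomial $\nabla\in{\mathbb Z}[z]$ of an oriented link \cite{Conway}, \cite{Lickorish}. It satisfies $\nabla(L_+)-\nabla(L_-)=z\nabla(L_0)$, is multiplicative under connected sum, and vanishes on split links. For a knot its constant term is $1$. For a 2-component link of linking number $\ell$ it equals $\ell z$ plus higher terms, and for a Hopf link it equals $\ell z$.

Let $M(t)$ be an oriented link containing a box of value $t$ whose strands run in opposite directions. Let $M(*)$ be the result of cutting the box. The skein relation gives $\nabla(M(t-1))-\nabla(M(t))=z\nabla(M(*))$, and hence
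\begin{equation}\label{skein}
\nabla(M(t))=\nabla(M(0))-tz\nabla(M(*)).
\end{equation}

The proof of the proposition rests on two consequences of this formula.

\begin{lemma}\label{one}
Let $M(s,t)$, for $s,t\in{\mathbb Z}$, be links whose diagrams coincide outside a disk and have the following form inside it. Two parallel strands $y$ and $y'$ pass through a box of value $s$, cross a strand $x$, and pass through a box of value $t$. The strand $x$ passes over exactly one of $y$ and $y'$, as in {\rm Figure 2.1 (b)}. Assume that $y$ and $y'$ lie on different components, and that every component contains at least one of $x,y,y'$. Fix orientations, independent of $s$ and $t$, in which $y$ and $y'$ run in opposite directions.

{\rm (1)} Suppose that all pairwise linking numbers of some $M(s_0,t_0)$ vanish, and set $\kappa=s_0+t_0$. Then those of $M(s,t)$ all vanish if and only if $s+t=\kappa$. Moreover $\nabla(M(s,\kappa-s))$ is a polynomial in $s$ and $z$ of degree exactly two in $s$. If the links have three components, then the coefficient of $s^2z^4$ is $1$.

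{\rm (2)} The link $M(s,t)$ is trivial for at most two pairs $(s,t)$.
\end{lemma}

\begin{proof}
(1) The components containing $y$ and $y'$ have linking number $\kappa-s-t$. The other linking numbers do not depend on $s$ and $t$. This proves the first assertion. Applying (\ref{skein}) to both boxes, we get
\[
\nabla(M(s,t))=\nabla(M(0,0))-sz\nabla(M(*,0))-tz\nabla(M(0,*))+stz^2\nabla(M(*,*)).
\]
After the substitution $t=\kappa-s$, the coefficient of $s^2$ is $-z^2\nabla(M(*,*))$.

In $M(*,*)$ the two segments between the boxes close up to a circle $\lambda$. It passes once over and once under $x$ and has no other crossings. So it is a meridian of $x$, with linking number $\varepsilon=\pm1$. Set $M'=M(*,*)-\lambda$. Then $M(*,*)$ is a connected sum of $M'$ and a Hopf link, and the coefficient of $s^2$ is
\[
-\varepsilon z^3\nabla(M').
\]
The remaining parts of the components containing $y$ and $y'$ form a single component $Y$ of $M'$. If $M(s,t)$ has two components, then $M'=Y$ is a knot, so $\nabla(M')\neq0$. Otherwise $M'=K\cup Y$, where $K$ is the component containing $x$. Cutting the boxes affects neither the crossings on $K$ nor their signs. Hence $\lk(K,Y)+\lk(K,\lambda)=0$. Therefore $\nabla(M')=-\varepsilon z+\cdots$, and the coefficient of $s^2$ is $z^4$ plus higher terms.

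(2) If some $M(s_0,t_0)$ is trivial, then (1) applies. Every trivial $M(s,t)$ then satisfies $t=\kappa-s$ and $\nabla(M(s,\kappa-s))=0$. A quadratic polynomial over the integral domain ${\mathbb Z}[z]$ has at most two roots.
\end{proof}

\begin{lemma}\label{two}
Let $M(s_1,t_1,s_2,t_2)=K\cup P\cup Q$ be 3-component links whose diagrams differ only in the values of the boxes of a $2$-block. Here $s_1,t_1,s_2,t_2$ are the values of the left, right, upper and lower box. Suppose that the horizontal strands are $a\subset K$ and $p\subset P$, that the vertical strands are $b\subset K$ and $q\subset Q$, and that
\[
\langle a,b\rangle=\langle a,q\rangle=\langle p,b\rangle\neq\langle p,q\rangle.
\]
Then, for all sufficiently large $N$, none of these links with $4N\leq s_1\leq5N$ and $2N\leq s_2\leq3N$ is trivial.
\end{lemma}

\begin{proof}
We may assume that some link of the family is trivial. Orient $K$, and then orient $P$ and $Q$ so that $p$ is opposite to $a$ and $q$ is opposite to $b$. There are integers $\kappa_1,\kappa_2$ such that
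\[
\lk(K,P)=\kappa_1-s_1-t_1,\qquad \lk(K,Q)=\kappa_2-s_2-t_2,\qquad \lk(P,Q)=0.
\]
So we need only consider the links $M(s_1,\kappa_1-s_1,s_2,\kappa_2-s_2)$. Let $f(s_1,s_2)$ be the coefficient of $z^4$ in the Conway polynomial of such a link. By (\ref{skein}), $f$ is a polynomial with integer coefficients, of degree at most two in each variable.

Fix $s_2$. Since $\langle a,b\rangle=\langle p,b\rangle$, the box on $a$ and $p$ that is next to $b$ can be slid past $b$. After this, $q$ is the only strand that crosses $a$ and $p$ between their two boxes, and it passes over exactly one of them. By Lemma \ref{one} (1), the coefficient of $s_1^2$ in $f$ is $1$ for every value of $s_2$. Exchanging the horizontal and vertical directions, we see that the coefficient of $s_2^2$ is $1$ for every value of $s_1$. Therefore
\[
f(s_1,s_2)=s_1^2+\gamma s_1s_2+s_2^2+\gamma_1s_1+\gamma_2s_2+\gamma_0
\]
for some integers $\gamma,\gamma_0,\gamma_1,\gamma_2$.

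In the given range the ratio $\rho=s_1/s_2$ lies in $[4/3,5/2]$. Hence $\rho+\rho^{-1}$ lies in $[25/12,29/10]$, and its distance from every integer is at least $1/12$. It follows that
\[
|s_1^2+\gamma s_1s_2+s_2^2|=s_1s_2\,|\rho+\rho^{-1}+\gamma|\geq\frac{2N^2}{3}.
\]
The other terms of $f$ are $O(N)$. Thus $f(s_1,s_2)\neq0$ when $N$ is large, and the link is nontrivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $D$ be a diagram of $L$ with crossings $C_1,\dots,C_k$. Since $L$ is nontrivial, $k\geq2$. Choose disjoint small squares $S_1,\dots,S_k$ around the crossings. In $S_i$ we regard the overstrand $a_i$ as horizontal and the understrand $b_i$ as vertical. Choose one more square $S_0$, disjoint from $D$ and from the other squares.

For $1\leq i\leq k$, draw in $S_i$ a segment parallel to $a_i$ and a segment parallel to $b_i$. These two segments form a cross. In $S_0$ draw $k$ horizontal and $k$ vertical segments. The $i$th horizontal and the $i$th vertical segment also form a cross. Join the four ends of this cross to the four ends of the cross in $S_i$ by four disjoint simple arcs that run outside all the squares. Horizontal and vertical ends alternate around both squares, so we can do this by joining horizontal ends to horizontal ends. We obtain a simple closed curve $p_i$ containing the two horizontal segments and a simple closed curve $q_i$ containing the two vertical segments. The curves $p_i$ and $q_i$ cross each other exactly twice, once in $S_i$ and once in $S_0$. Outside the squares they may cross $D$ and the curves with other indices, in general position. The rest of the proof is valid for any such choice of squares and arcs.

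Choose the new crossings by stacking the curves, from top to bottom, in the order
\[
p_1,\ \dots,\ p_k,\ D,\ q_k,\ \dots,\ q_1.
\]
In every square the horizontal strands now pass over the vertical strands. Insert boxes so that $S_1,\dots,S_k$ become $2$-blocks and $S_0$ becomes a $k$-block. In each block give the left boxes the value $5N$, the right boxes $-5N$, the upper boxes $3N$ and the lower boxes $-3N$. This is the diagram $E_N$.

The boxes cancel, so $E_N$ represents the split union of $L$ and a trivial link of $2k$ components. There are $2k-1$ horizontal pairs of partners, with $20N$ crossings in each pair, and $2k-1$ vertical pairs, with $12N$ crossings in each pair. The diagram outside the boxes does not depend on $N$. This proves the assertion about $c(E_N)$.

Suppose that $u(E_N)\leq N$ for infinitely many $N$. For each such $N$ change at most $N$ crossings of $E_N$ to obtain a trivial link $U_N$. After passing to an infinite subset of these $N$, we may assume that the same crossings outside the boxes are changed each time. Changing $j\leq|t|$ crossings in a box of value $t$ gives, up to isotopy, a box whose value is closer to zero by $j$. So in $U_N$ the left boxes have values in $[4N,5N]$ and the upper boxes have values in $[2N,3N]$. In particular these values tend to infinity.

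Write $\langle h,v\rangle_i$ for the signs of the grid crossings of $U_N$ in $S_i$. They do not depend on $N$. We keep the names $p_i$ and $q_i$ for the corresponding components of $U_N$ and for their strands. Every sublink of $U_N$ is trivial, and we apply this to several sublinks in turn.

\vskip 2mm
Step 1. {\it The sign $\langle p_i,q_j\rangle_0$ is independent of $i$ and $j$.}

In the sublink $p_i\cup q_j\cup q_{j+1}$ all boxes disappear except the two on $q_j$ and $q_{j+1}$. Between these boxes the two strands are crossed only by $p_i$. The sublink is trivial for infinitely many pairs of values of the boxes. By Lemma \ref{one} (2) we must have $\langle p_i,q_j\rangle_0=\langle p_i,q_{j+1}\rangle_0$. In the same way the sublink $p_i\cup p_{i+1}\cup q_j$ gives $\langle p_i,q_j\rangle_0=\langle p_{i+1},q_j\rangle_0$. We denote the common sign by $\delta$.

\vskip 2mm
Step 2. {\it For $1\leq i\leq k$ we have $\langle p_i,q_i\rangle_i=\delta$.}

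In the sublink $p_i\cup q_i$ all boxes disappear. Its diagram consists of two simple closed curves with two crossings. It is not a Hopf link, so the same curve is on top at both crossings.

\vskip 2mm
Step 3. {\it For $1\leq i\leq k$ we have $\langle a_i,b_i\rangle_i=\langle a_i,q_i\rangle_i=\langle p_i,b_i\rangle_i$.}

Let $K$ and $K'$ be the components of $U_N$ that contain $a_i$ and $b_i$. They may coincide. In the sublink $K\cup K'\cup q_i$ only the two boxes on $b_i$ and $q_i$ remain. Lemma \ref{one} (2), with $x=a_i$, gives $\langle a_i,b_i\rangle_i=\langle a_i,q_i\rangle_i$. In the sublink $K\cup K'\cup p_i$ only the two boxes on $a_i$ and $p_i$ remain. The same lemma, with $x=b_i$, gives $\langle a_i,b_i\rangle_i=\langle p_i,b_i\rangle_i$.

\vskip 2mm
Step 4. {\it For $1\leq i\leq k$ we have $\langle a_i,b_i\rangle_i=\langle p_i,q_i\rangle_i$.}

Consider the sublink $K\cup p_i\cup q_i$. If $K\neq K'$, then only the two boxes on $a_i$ and $p_i$ remain. Lemma \ref{one} (2), with $x=q_i$, gives $\langle a_i,q_i\rangle_i=\langle p_i,q_i\rangle_i$, and the claim follows from Step 3. If $K=K'$, then exactly the four boxes in $S_i$ remain. If the claim were false, Step 3 and Lemma \ref{two} would show that this sublink is nontrivial for large $N$.

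\vskip 2mm
By Steps 2 and 4 we have $\langle a_i,b_i\rangle_i=\delta$ for all $i$. So either none of $C_1,\dots,C_k$ has been changed, or all of them have. Deleting all $p_i$ and $q_i$ from $U_N$ therefore leaves $L$ or its mirror image. This sublink is nontrivial, which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use Conway's notation $[\beta/\alpha]$ for the rational tangle with fraction $\beta/\alpha$. The fraction determines the tangle up to isotopy relative to the boundary \cite{Conway}. Thus $[0]$ consists of two horizontal arcs, $[\infty]$ consists of two vertical arcs, and $[1/m]$ is a vertical twist with $|m|$ crossings. The sum of two tangles is formed by placing them side by side. The numerator closure $\Num$ joins the two upper ends of a tangle to each other and the two lower ends to each other. Set
\[
T=[1/2]+[-1/3].
\]
One string of $T$ joins the two left ends. The other joins the two right ends and, taken alone, is knotted as a trefoil.

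A {\it lock} is the tangle diagram with seven crossings obtained by placing $T$ on top of $[1/2]$. It consists of two strings, each running from top to bottom. It has the following two properties.

\begin{enumerate}
\item[(L1)] One crossing change turns a lock into a tangle isotopic to $[\infty]$.
\item[(L2)] Joining the two upper ends, or the two lower ends, of a lock gives an unknotted arc.
\end{enumerate}

\noindent
For (L1), change a crossing of $[-1/3]$. Then $T$ becomes $[1/2]+[-1]=[-1/2]$, which cancels the twist below it. For (L2), note that the numerator closure of a lock is $\Num(T)$. This is the $(2,-3)$-pretzel knot, which is trivial.

We need two more lemmas. The first says that a trivial link stays trivial when it is cut at a lock. Bleiler and Scharlemann \cite{BS} showed that an essential 2-string tangle has at most one unknotting closure, and Nogueira and Salgueiro \cite[Section 4]{NS} determined these closures for Montesinos tangles. We follow the argument of \cite{NS}, allowing extra closed components. We use the standard fact that every connected summand of a trivial link is trivial. Indeed, its group is a subgroup of a free group, and a link with free group is trivial.

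\begin{lemma}\label{lock}
Suppose that a trivial link $U$ meets a 3-ball $B$ in the tangle $T$. Then the link obtained from $U$ by replacing $T$ with $[0]$ is trivial.
\end{lemma}

\begin{proof}
Let $\Sigma=\partial B$, and let $B'$ be the other ball bounded by $\Sigma$. We first find a disk $\Delta$, disjoint from $U$ and properly embedded in $B$ or $B'$, such that $\partial\Delta$ has two points of $U\cap\Sigma$ on each side.

Take a component of $U$ that meets $\Sigma$. It bounds a disk $G$ whose interior misses $U$. Choose $G$ transverse to $\Sigma$, with as few circles in $G\cap\Sigma$ as possible. By the usual exchange of innermost disks, none of these circles bounds a disk in $\Sigma-U$. If there are circles, let $\Delta\subset G$ be the disk bounded by an innermost one. Its boundary cannot cut off exactly one point of $U\cap\Sigma$, because a sphere transverse to $U$ meets it in an even number of points. If there are no circles, an outermost arc of $G\cap\Sigma$ cuts off a disk from $G$. This disk lies in $B$ or $B'$ and has one string of that ball in its boundary. Let $\Delta$ be the frontier of a regular neighbourhood of this disk in that ball.

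If $\Delta$ were in $B$, it would separate the two strings of $T$, and $U$ would have a trefoil summand. So $\Delta\subset B'$. It divides $B'$ into two balls, and the boundary of each meets $U$ in two points. These balls determine connected summands $U_1$ and $U_2$ of $U$. Replace the part of $U$ in each of them by an unknotted arc. The tangle in $B'$ becomes rational, and $U$ becomes
\[
M=\Num([1/2]+[-1/3]+[\beta/\alpha])
\]
for some coprime integers $\alpha\geq0$ and $\beta$. Since $U$ is a connected sum of $M$, $U_1$ and $U_2$, all three are trivial. The link $M$ has at most two components, so its double branched cover is ${\mathbb S}^3$ or ${\mathbb S}^1\times{\mathbb S}^2$.

If $\alpha=0$, then $M$ has a trefoil component. Hence $\alpha\geq1$. By Montesinos' description \cite{Montesinos}, \cite[Chapter 12]{BZ}, the double branched cover of $M$ is then a Seifert fibred space over ${\mathbb S}^2$ with fibres of multiplicities $2$, $3$ and $\alpha$, and its first homology has order $|\alpha+6\beta|$ when this number is nonzero. If $\alpha\geq2$, its fundamental group maps onto the $(2,3,\alpha)$ triangle group. This group is nonabelian, which is impossible. So $\alpha=1$ and $|1+6\beta|=1$, which gives $\beta=0$.

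Thus $U$ is the numerator closure of $T$ with $U_1$ and $U_2$ tied into the two closing arcs. Replacing $T$ with $[0]$ gives the split union of $U_1$ and $U_2$, which is trivial.
\end{proof}

To add a {\it finger} to a diagram is to push a short arc of it along a thin ribbon. The ribbon may have half twists, and it may cross the diagram, other fingers and itself. Each strand that it meets passes over both of its edges or under both. Fingers can be retracted from their tips, so they do not change the link. The next lemma restates the well-known description of crossing changes by framed arcs. See for example \cite{KT}.

\begin{lemma}\label{finger}
Let $D$ be any diagram of a link $L$. Then we can add $u(L)$ fingers to $D$, away from the crossings of $D$, so that changing one crossing at the tip of each finger gives a trivial link.
\end{lemma}

\begin{proof}
Set $l=u(L)$, and take some diagram of $L$ with $l$ crossings whose change gives a trivial link. Each of these changes can be made by pushing the upper strand down a short ribbon and hooking it around the lower strand. So there are $l$ disjoint ribbons in ${\mathbb S}^3$, each starting on $L$ and ending in a small clasp around $L$, that turn $L$ into a trivial link.

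Carry the ribbons along an ambient isotopy that moves $L$ to a position with diagram $D$. Shrink them towards their cores, and put the cores in general position with respect to the projection. The trivial link now has a diagram consisting of $D$ and $l$ thin ribbons that avoid the crossings of $D$. Each ribbon ends in a clasp that has two crossings with $D$. Changing one crossing in each clasp turns the ribbons into the required fingers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $k=c(L)$ and $l=u(L)$. Let $D_0$ be a diagram of $L$ with $k$ crossings, and add $l$ fingers to it as in Lemma \ref{finger}. Carry out the construction of Section 2 for $D_0$, choosing the squares $S_0,\dots,S_k$ disjoint from the fingers. Put the curves $p_i$ and $q_i$ in general position with the fingers, with every $p_i$ over them and every $q_i$ under them. These choices are made once, independently of $n$ and $N$. By the proof of Proposition \ref{prop}, there is $N_0$ such that the diagram $E_N$, taken without the fingers, satisfies $u(E_N)>N$ for all $N\geq N_0$.

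Given $n\geq l$, set $N=\max\{n,N_0\}$, and take $E_N$ together with the fingers. Just outside $S_i$, the curve $p_i$ runs next to the continuation of $a_i$. Join them there by a small flat band without crossings. Join $q_i$ to the continuation of $b_i$ in the same way. Doing this for $i=1,\dots,k$, we obtain a diagram $F_0$.

By a {\it neck} we mean one of these $2k$ bands, or a short initial piece, without crossings, of one of the $l$ fingers. There are $r=2k+l$ necks. We regard each as a copy of $[\infty]$, so that cutting it replaces $[\infty]$ with $[0]$. Cutting all necks of $F_0$ gives the diagram $E_N$ together with $l$ further closed curves, which come from the fingers.

Now insert locks into the necks, one at a time, until every neck contains $n$ locks in a row. This gives a sequence of diagrams $F_0,F_1,\dots,F_{rn}$. We establish three facts about it.

\vskip 2mm
Step 1. {\it Every $F_j$ is a diagram of $L$, and $u(F_0)=l$.}

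First cancel all boxes in $F_j$. The part of $p_1$ outside its neck is then a simple arc that passes over everything it meets. So it can be isotoped to a small cap at the end of the neck. By (L2) the locks in this neck can be removed one after another, starting at the cap, and then the neck can be retracted. Remove $p_2,\dots,p_k$ in the same way. Then remove $q_1,\dots,q_k$, each of which in its turn passes under everything it meets. Finally retract each finger to a cap at the end of its neck and use (L2) again. We arrive at $D_0$.

The removal of the boxes and of the curves $p_i$ and $q_i$ remains possible after crossings at the tips of the fingers have been changed. Since $F_0$ has no locks, Lemma \ref{finger} gives $u(F_0)\leq l$. The reverse inequality holds because $F_0$ is a diagram of $L$.

\vskip 2mm
Step 2. {\it We have $u(F_{j+1})\leq u(F_j)+1$.}

By (L1) one crossing change removes the new lock. Together with any $u(F_j)$ changes that unlink $F_j$, it unlinks $F_{j+1}$.

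\vskip 2mm
Step 3. {\it We have $u(F_{rn})\geq n$.}

Suppose that changing a set $X$ of fewer than $n$ crossings of $F_{rn}$ gives a trivial link. Every neck contains a lock with no crossing in $X$. Choose one such lock in each neck, and replace its copy of $T$ with $[0]$. By $r$ successive applications of Lemma \ref{lock}, the resulting link is trivial.

Each neck now consists of two halves. Each half is a stack of tangles whose two strings run from one end to the other, with a cap at one end of the stack. It is therefore a single, possibly knotted, arc in a ball. Replace all these arcs by unknotted ones. The new link is a connected summand of a trivial link, so it is trivial. Delete from it the $l$ components that come from the fingers. What remains is a trivial link obtained from $E_N$ by changing some of the crossings in $X$. Hence $u(E_N)<n$. This contradicts $u(E_N)>N\geq n$.

\vskip 2mm
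By Step 3 there is a least $j$ with $u(F_j)\geq n$. If $j=0$, then $u(F_j)=n$ by Step 1, because $l\leq n$. If $j>0$, then $u(F_j)=n$ by Step 2. Set $D=F_j$.

It remains to count crossings. Let $c_0$ be the number of crossings of $F_0$ outside the boxes. It does not depend on $n$. By (\ref{half}) we have $l\leq k/2$, so $7r\leq18k$. Therefore
\[
c(D)\leq c_0+32(2k-1)N+7rn\leq c_0+64k(n+N_0)+18kn=82kn+A,
\]
where $A=c_0+64kN_0$.
\end{proof}

For $n\in{\mathcal U}(L)$ let $c_n(L)$ be the least number of crossings of a diagram $D$ of $L$ with $u(D)=n$. Theorem \ref{main} and (\ref{half}) combine as follows.

\begin{corollary}\label{cor}
If $L$ is a nontrivial link, then ${\mathcal U}(L)=\{n\in{\mathbb Z}\mid n\geq u(L)\}$, and
\[
2\leq\liminf_{n\to\infty}\frac{c_n(L)}{n}\leq\limsup_{n\to\infty}\frac{c_n(L)}{n}\leq82\,c(L).
\]
\end{corollary}

\begin{question}
Is $\limsup_{n\to\infty}c_n(L)/n$ bounded by a constant that is independent of the nontrivial link $L$?
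\end{question}

\begin{remark}
(1) Step 3 in the proof of Theorem \ref{main} repeats a tangle so often that one copy escapes all crossing changes. This device is taken from \cite{Taniyama}, where the repeated tangle is a pair of parallel trefoil arcs. What lets us reach every value is that a lock can be undone by a single crossing change.

(2) The factor $82$ has not been optimized. We give no estimate for $A$, which depends among other things on the length of the fingers in Lemma \ref{finger}.
\end{remark}

\end{document}
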